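\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\cl}[1]{\mathsf{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Monogamous latin squares exist for all orders greater than six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A latin square is monogamous if it has an orthogonal mate but lies in no triple of mutually orthogonal latin squares (MOLS). We construct a monogamous latin square of order $2p$ for every prime $p\ge11$. These were the orders left open by Danziger, Wanless and Webb, so monogamous latin squares, and hence maximal pairs of MOLS, exist for every order $n>6$. We also show that, for each $k\ge2$ and almost all $n$, some latin square of order $n$ lies in a set of $k$ MOLS but in no set of $k+1$ MOLS.
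\end{abstract}

\maketitle

\section{Introduction}

We regard a \emph{latin square} of order $n$ as a set of $n^2$ (row, column, symbol) triples, called \emph{entries}. Each coordinate ranges over a set of size $n$, and the values of any two coordinates determine exactly one entry. A \emph{transversal} is a set of $n$ entries, no two of which agree in any coordinate.

Two latin squares on the same rows and columns are \emph{orthogonal} if superimposing them produces each ordered pair of symbols once. Each is then an \emph{orthogonal mate} of the other, and the cells that hold a given symbol in one of them form a transversal of the other. A set of \emph{mutually orthogonal latin squares} (MOLS) is \emph{maximal} if no further square can be added to it. A latin square is a \emph{bachelor} if it has no orthogonal mate. It is \emph{monogamous} if it has a mate but belongs to no set of three MOLS.

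We prove two theorems.

\begin{theorem}\label{t:mono}
For every $n>6$ there is a monogamous latin square of order $n$. In particular, there is a maximal pair of MOLS of order $n$.
\end{theorem}

\begin{theorem}\label{t:general}
For each $k\ge2$ there is a constant $m_0$ with the following property. If $n>1$ is not of the form $mp$ with $p$ prime and $m<m_0$, then some latin square of order $n$ belongs to a set of $k$ MOLS but to no set of $k+1$ MOLS.
\end{theorem}

Theorem~\ref{t:mono} is proved in Section~\ref{s:2p} and Theorem~\ref{t:general} in Section~\ref{s:general}. The bound in Theorem~\ref{t:mono} cannot be lowered, since there is no pair of MOLS of order $6$. For fixed $k$, Theorem~\ref{t:general} excludes only $O(x/\log x)$ of the orders up to $x$.

The existence problem for bachelor squares was solved independently by Evans \cite{Evans} and by Wanless and Webb \cite{WW}: they exist for all $n\notin\{1,3\}$. Infinite families of maximal sets of MOLS were given by Drake, van Rees and Wallis \cite{DRW}, among others; see \cite{EW} for further references. Monogamy is a stronger requirement than lying in a maximal pair, since it must hold for every choice of mate. Danziger, Wanless and Webb \cite{DWW} introduced the term and proved the following.

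\begin{theorem}\label{t:DWW}
If $n>6$ and $n$ is not of the form $2p$ for a prime $p\ge11$, then there is a monogamous latin square of order $n$.
\end{theorem}

They conjectured that the orders $2p$ are not genuine exceptions, and Theorem~\ref{t:mono} confirms this. To our knowledge, no result of the kind in Theorem~\ref{t:general} was previously known for general $k$.

Our method comes from Ghafari and Wanless \cite{GW}. They alter a cyclic square in groups of a few rows, so that the sum prescribed by the $\Delta$-Lemma of \cite{Evans,WW} can be reached only by using certain entries. Those entries then lie in every transversal (see also \cite{GW2}). Such a square has no mate, so we need a conditional form of the idea. We alter three rows so that the transversals through one chosen entry can reach the prescribed sum only by using a second chosen entry. That this property rules out a triple of MOLS is the criterion used in \cite{DWW}. The main work is to build a mate for the square when $n=2p$, where no product construction is available. We do this by rearranging $2\times2$ subsquares of a cyclic square, a device that Parker \cite{Parker} used at order $10$.

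\section{Monogamous squares of order twice a prime}\label{s:2p}

We begin with three tools that are used in both constructions. The first is a form of the $\Delta$-Lemma. It holds because a transversal uses each row, column and symbol once.

\begin{lemma}\label{l:Delta}
Give each row, column and symbol of a latin square a label from an abelian group, and let $\Delta(e)$ be the sum of the three labels of the entry $e$. Then the sum of $\Delta$ over any transversal equals the sum of all the labels.
\end{lemma}

The case $k=2$ of the next lemma is the criterion from \cite{DWW}.

\begin{lemma}\label{l:crit}
Let $e$ be an entry of a latin square $L$, and let $F$ be a set of $k-1$ other entries. If every transversal through $e$ meets $F$, then $L$ is in no set of $k+1$ MOLS.
\end{lemma}

\begin{proof}
Suppose that $L$ has $k$ mutually orthogonal mates. In each mate, the cells holding the same symbol as the cell of $e$ form a transversal of $L$ through $e$. Two of these $k$ transversals contain the same entry of $F$. They therefore share two cells, contrary to the orthogonality of the two mates.
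\end{proof}

For the third tool, superimpose $k$ MOLS of order $n$. This gives $n^2$ tuples, each consisting of a row, a column and $k$ symbols, such that the values of any two coordinates determine exactly one tuple. Let $U$ and $U'$ be sets of tuples lying in two different rows. Suppose that, in every coordinate except the row, $U$ and $U'$ use the same set of values. If we move each of $U$ and $U'$ to the row of the other, we again have $k$ MOLS. We call this \emph{switching} $U$ and $U'$.

By Theorem~\ref{t:DWW} and Lemma~\ref{l:crit}, Theorem~\ref{t:mono} is a consequence of the following result.

\begin{theorem}\label{t:2p}
For every prime $p\ge11$ there is a latin square of order $2p$ that has an orthogonal mate, and that has distinct entries $e$ and $f$ such that every transversal through $e$ contains $f$.
\end{theorem}

We first build a pair of MOLS in which the first square reduces, modulo $p$, to a cyclic square. We then obtain $e$ and $f$ by switching twice. For the rest of this section $p\ge11$ is prime, and all indices are calculated in $\Z_p$.

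The rows are $\Z_p\times\{+,-\}$. The columns, and the symbols of the first square, are $\Z_p\times\Z_2$. We refer to the $2p$ symbols of the second square as \emph{colours}. The array is divided into $2\times2$ \emph{blocks} $(x,\ell)\in\Z_p^2$. The block $(x,\ell)$ occupies the rows $(x,\pm)$ and the two columns with first coordinate $x-\ell$. It will hold the two symbols with first coordinate $x+\ell$. We call $\ell$ its \emph{diagonal}.

The two rows of the block $(x,\ell)$ are the \emph{dominoes} $(x,\ell)^+$ and $(x,\ell)^-$. The domino $(x,\ell)^\pm$ lies in row $(x,\pm)$, except that
\begin{equation}\label{e:except}
(0,6)^\pm\text{ and }(0,10)^\pm\text{ lie in row }(0,\mp).
\end{equation}
The \emph{column class} $\CC_y$ consists of the $2p$ dominoes with $x-\ell=y$. The \emph{symbol class} $\Sy_z$ consists of the $2p$ dominoes with $x+\ell=z$. Each row has exactly one domino in each class, and each intersection $\CC_y\cap\Sy_z$ consists of the two dominoes of one block.

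Next we give each domino two colours. Define a permutation of $\Z_p$ by
\[
\pi=(0\ 3\ 2\ 5\ 8\ 9\ 7\ 4\ 1)\,(6\ 10)\,(11\ 12)(13\ 14)\cdots(p-2\ \ p-1),
\]
where only the first two cycles are present if $p=11$. Partition the colours into pairs $K_u$ for $u\in\Z_p$, and write $K_0=\{\cl a,\cl b\}$, $K_4=\{\cl c,\cl d\}$ and $K_2=\{\cl e,\cl f\}$. For all $x$ and $u$, the dominoes
\[
(x,u)^+\quad\text{and}\quad(x,\pi(u))^-
\]
receive the two colours in $K_u$, except that the dominoes in Table~\ref{T:colours} receive the colours shown there. A \emph{region} is the set of all blocks whose diagonals lie in one cycle of $\pi$. Note that each colour is confined to one region.

\begin{table}[ht]
\[
\begin{array}{|c|cccc|}
\hline
x&2&4&6&8\\
\hline
(x,0)^+&\cl{bc}&\cl{ab}&\cl{bd}&\cl{ab}\\
(x,4)^+&\cl{ae}&\cl{ce}&\cl{ae}&\cl{de}\\
(x,2)^+&\cl{df}&\cl{df}&\cl{cf}&\cl{cf}\\
\hline
\end{array}
\qquad
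\begin{array}{|c|cccc|}
\hline
x&1&3&5&7\\
\hline
(x,3)^-&\cl{bc}&\cl{bc}&\cl{bd}&\cl{bd}\\
(x,1)^-&\cl{ad}&\cl{ae}&\cl{ac}&\cl{ae}\\
(x,5)^-&\cl{ef}&\cl{df}&\cl{ef}&\cl{cf}\\
\hline
\end{array}
\]
\caption{\label{T:colours}The exceptional colours. Without the exceptions, the three lines of each table would be constantly $\cl{ab}$, $\cl{cd}$ and $\cl{ef}$.}
\end{table}

Each colour occurs exactly once in each row. This is because each column of Table~\ref{T:colours} contains all of $\cl a,\dots,\cl f$, and \eqref{e:except} involves a whole cycle of $\pi$.

We view each class as a multigraph, whose vertices are the colours and whose edges are the dominoes in the class. Fix a linear order on the colours in which $\cl a<\cl b<\dots<\cl f$. A directed edge is a \emph{descent} if its tail is greater than its head.

Without Table~\ref{T:colours}, every class would consist of $p$ \emph{digons} (cycles of length $2$), one on each pair $K_u$. The exceptions affect only the eleven classes in Table~\ref{T:classes}, and in those classes they affect only the colours $\cl a,\dots,\cl f$. Hence every class is a disjoint union of even cycles covering all the colours. An \emph{orientation} is a choice of one of the two cyclic directions for each cycle of each class.

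\begin{table}[ht]
\[
\begin{array}{|c|cccccc|c|c|}
\hline
\text{Class}&\ell=0&1&2&3&4&5&\text{Cycles}&\text{Descents}\\
\hline
\CC_{-2}&\cl{ab}&\cl{cd}&\cl{ef}&\cl{bc}&\cl{ae}&\cl{df}&(\cl{abcdfe})&2\\
\CC_{0}&\cl{ab}&\cl{ad}&\cl{df}&\cl{bc}&\cl{ce}&\cl{ef}&(\cl{abcefd})&2\\
\CC_{2}&\cl{bc}&\cl{ae}&\cl{df}&\cl{bd}&\cl{ae}&\cl{cf}&(\cl{ae})(\cl{bcfd})&3\\
\CC_{4}&\cl{ab}&\cl{ac}&\cl{cf}&\cl{bd}&\cl{de}&\cl{ef}&(\cl{abdefc})&2\\
\CC_{6}&\cl{bd}&\cl{ae}&\cl{cf}&\cl{ab}&\cl{cd}&\cl{ef}&(\cl{abdcfe})&3\\
\hline
\Sy_{2}&\cl{bc}&\cl{ad}&\cl{ef}&\cl{ab}&\cl{cd}&\cl{ef}&(\cl{abcd})(\cl{ef})&2\\
\Sy_{4}&\cl{ab}&\cl{ae}&\cl{df}&\cl{bc}&\cl{cd}&\cl{ef}&(\cl{abcdfe})&2\\
\Sy_{6}&\cl{bd}&\cl{ac}&\cl{df}&\cl{bc}&\cl{ae}&\cl{ef}&(\cl{acbdfe})&3\\
\Sy_{8}&\cl{ab}&\cl{ae}&\cl{cf}&\cl{bd}&\cl{ce}&\cl{df}&(\cl{abdfce})&2\\
\Sy_{10}&\cl{ab}&\cl{cd}&\cl{cf}&\cl{bd}&\cl{ae}&\cl{ef}&(\cl{abdcfe})&3\\
\Sy_{12}&\cl{ab}&\cl{cd}&\cl{ef}&\cl{ab}&\cl{de}&\cl{cf}&(\cl{ab})(\cl{cdef})&2\\
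\hline
\end{array}
\]
\caption{\label{T:classes}The edges on $\{\cl a,\dots,\cl f\}$ in the affected classes, listed by diagonal. Descents are counted with the cycles directed as written.}
\end{table}

Suppose that an orientation is given. Let $D\in\CC_y\cap\Sy_z$ be a domino in row $r$, and let $\kappa$ be one of its colours. Define the quadruple
\[
q(D,\kappa)=\big(r,\ (y,i),\ (z,j),\ \kappa\big).
\]
Here $i=0$ if $\kappa$ is the tail of $D$ in $\CC_y$, and $i=1$ if it is the head. The value $j$ is defined in the same way using $\Sy_z$. The sum $s(D)=i+j\in\Z_2$ does not depend on the choice of $\kappa$. We call a block \emph{good} if its two dominoes have different values of $s$, and \emph{bad} otherwise.

\begin{lemma}\label{l:good}
If every block is good, then the $4p^2$ quadruples $q(D,\kappa)$ form a pair of MOLS of order $2p$.
\end{lemma}

\begin{proof}
We check that each pair of values in each pair of coordinates occurs once. A row has one domino in $\CC_y$, and the two colours of that domino give the two values of $i$. Each colour is a tail once and a head once in $\CC_y$. This deals with the pairs (row, column) and (column, colour). The same argument in $\Sy_z$ deals with (row, symbol) and (symbol, colour). We have already seen that each colour occurs once in each row. Finally, $y$ and $z$ determine a block, and the two dominoes of a good block supply all four pairs $(i,j)$.
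\end{proof}

The purpose of Table~\ref{T:colours} is to make the next lemma true for the region with nine diagonals.

\begin{lemma}\label{l:parity}
In every orientation, each region has an even number of bad blocks.
\end{lemma}

\begin{proof}
Consider a region with $t$ diagonals, so that $t\in\{2,9\}$. We have $s(D)=1$ precisely when $D$ is a descent in exactly one of its two classes. Modulo $2$, the number of good blocks in the region is therefore the total number of descents among its dominoes, counted over all $2p$ classes. Each cycle of a class lies within one region and has even length. So the parity of this total is the same for all orientations.

Each digon has one descent. If $t=2$, then the total is $4p$ and the region has $2p$ blocks. If $t=9$, then each class contributes $9$, apart from the seven classes with a $2$ in the last column of Table~\ref{T:classes}, which contribute $8$. The total is $18p-7$ and the region has $9p$ blocks. In both cases the number of good blocks has the same parity as the number of blocks.
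\end{proof}

We now prepare the two switches. They will involve the rows
\[
R=(-1,+),\qquad R'=(2,+),\qquad R_0=(0,-),
\]
and the following six dominoes:
\begin{equation}\label{e:PQ}
\begin{array}{ll}
P_5=(0,8)^-\in\CC_{-8}\cap\Sy_8,\qquad&Q_5=(-1,5)^+\in\CC_{-6}\cap\Sy_4,\\
P_6=(0,6)^+\in\CC_{-6}\cap\Sy_6,&Q_6=(2,6)^+\in\CC_{-4}\cap\Sy_8,\\
P_7=(0,4)^-\in\CC_{-4}\cap\Sy_4,&Q_7=(-1,7)^+\in\CC_{-8}\cap\Sy_6.
\end{array}
\end{equation}
For $u\in\{5,6,7\}$, both $P_u$ and $Q_u$ have the colours $K_u$. The dominoes $Q_5$ and $Q_7$ lie in $R$, and $Q_6$ lies in $R'$. By \eqref{e:except}, all three of the $P_u$ lie in $R_0$.

Call a domino \emph{special} if it lies in $R$ or $R'$ or is one of $P_5,P_6,P_7$. A digon in a class is \emph{free} if neither of its dominoes is special. Two blocks are \emph{linked} if some free digon has one domino in each of them.

\begin{lemma}\label{l:conn}
Any two blocks in the same region are joined by a path of linked blocks.
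\end{lemma}

\begin{proof}
Let $\delta=\pi(u)-u$. The domino $(x,u)^+$ shares its column class with $(x+\delta,\pi(u))^-$ and its symbol class with $(x-\delta,\pi(u))^-$. Each of these two pairs is a digon, except possibly when $u\in\{0,2,4\}$ and the class is in Table~\ref{T:classes}. Such a digon is free unless $x\in\{-1,2\}$ or it contains one of $P_5,P_6,P_7$. We use these facts throughout the proof.

\smallskip\noindent\textbf{Case 1:} The region belongs to a cycle $(u\ v)$ of $\pi$, where $v=u+\delta$ and $\delta\in\{1,4\}$.

Since $p$ is an odd prime, the pairs of blocks $\{(x,u),(x',v)\}$ with $x-x'=\pm\delta$ form a single cycle through all $2p$ blocks of the region. Each pair carries two digons, one with colours $K_u$ and one with colours $K_v$. If the second is not free, then $x'\in\{-1,2\}$. If the first is not free, then $x\in\{-1,2\}$, or $u=6$ and $x=0$. So an unlinked pair would have $\pm1\in\{0,3,-3\}$ when $\delta=1$, or $\pm4\in\{0,3,-3,1,-2\}$ when $\delta=4$. Neither is possible for $p\ge11$.

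\smallskip\noindent\textbf{Case 2:} The region belongs to the $9$-cycle of $\pi$.

For $u\in\{1,3,8\}$ we have $\pi(u)=u\pm1$, and the digons with colours $K_u$ give two paths of linked blocks:
\begin{align*}
X_u&:\ (0,\pi(u)),\ (1,u),\ (2,\pi(u)),\ \dots,\ (p,u),\ (p+1,\pi(u)),\\
Y_u&:\ (3,\pi(u)),\ (4,u),\ (5,\pi(u)),\ \dots,\ (p-3,u),\ (p-2,\pi(u)).
\end{align*}
Together they cover the diagonals $u$ and $\pi(u)$, apart from the blocks $(-1,u)$ and $(2,u)$. Let $W$ be the set of blocks that can be reached from $Y_8$.

The block $(-2,5)$ is linked to $(-5,8)\in Y_8$ and to $(1,8)\in X_8$. The block $(-4,5)$ is linked to $(-7,8)\in Y_8$ and to $(-1,8)$. The block $(5,5)$ is linked to $(8,8)\in Y_8$ and to $(2,8)$. Hence $W$ contains the diagonals $8$ and $9$.

Each block $(x,5)$ with $x\notin\{-1,2\}$ is linked to at least one of $(x\pm3,8)$, so it lies in $W$. Each block $(x,7)$ is linked to at least one of $(x\pm2,9)$, since $4\ne\pm3$ in $\Z_p$. Each block $(x,4)$ with $x\ne0$ is linked to at least one of $(x\pm3,7)$, since $6\ne\pm3$ in $\Z_p$. So these blocks lie in $W$ as well.

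The following pairs, taken in order down the first column and then down the second, bring all the remaining blocks into $W$.
\[
\begin{array}{|c|c|c||c|c|c|}
\hline
\text{Pair}&\text{Class}&\text{Adds}&\text{Pair}&\text{Class}&\text{Adds}\\
\hline
(1,4),(-2,1)&\CC_{-3}&X_1&(3,2),(0,5)&\Sy_5&Y_3\\
(1,4),(4,1)&\Sy_5&Y_1&(-4,2),(-1,5)&\CC_{-6}&(-1,5)\\
(0,4),(-3,1)&\CC_{-4}&(0,4)&(5,2),(2,5)&\Sy_7&(2,5)\\
(-4,4),(-1,1)&\Sy_0&(-1,1)&(-4,0),(-1,3)&\CC_{-4}&(-1,3)\\
(5,4),(2,1)&\CC_1&(2,1)&(5,0),(2,3)&\Sy_5&(2,3)\\
(1,2),(4,5)&\CC_{-1}&X_3&&&\\
\hline
\end{array}
\]
For $p\ge11$, none of these classes appears in Table~\ref{T:classes}. In each pair, the $+$ domino of the first block and the $-$ domino of the second are not special. They therefore form a free digon, and the pair is linked.
\end{proof}

The dominoes in $R$ form a perfect matching on the colours, and so do the dominoes in $R'$. The union of two perfect matchings is bipartite. Hence we can \emph{mark} a set of colours in such a way that each domino in $R$ or $R'$ has exactly one marked colour. Let $U$ and $U'$ be the sets of quadruples with marked colours in $R$ and $R'$ respectively. Let $\kappa_5\in K_5$ and $\kappa_7\in K_7$ be unmarked, and let $\kappa_6\in K_6$ be marked. For $u\in\{5,6,7\}$, put
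\[
\alpha_u=q(P_u,\kappa_u)\quad\text{and}\quad\beta_u=q(Q_u,\kappa_u).
\]

\begin{lemma}\label{l:orient}
There is an orientation in which every block is good and the following conditions hold.
\begin{enumerate}
\item[(i)] $U$ and $U'$ use the same columns and the same symbols.
\item[(ii)] $\{\alpha_5,\alpha_6,\alpha_7\}$ and $\{\beta_5,\beta_6,\beta_7\}$ use the same columns and the same symbols.
\end{enumerate}
\end{lemma}

\begin{proof}
Each class has one domino from $R$, one from $R'$ and at most one of the $P_u$. We claim that these lie in different cycles of the class.

The first two are $+$ dominoes whose diagonals differ by $3$. Two $+$ dominoes can lie in the same cycle only if both diagonals are in $\{0,2,4\}$, and $3\notin\{\pm2,\pm4\}$ in $\Z_p$. The cycle containing $P_u$ is a digon. Its $+$ domino is $(\pm3,u)^+$ if $u\in\{5,7\}$, and is $P_6$ itself if $u=6$. None of these lies in $R$ or $R'$, which proves the claim.

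Reversing a cycle in a column class moves every quadruple from that cycle to the other column of the class. Reversing a cycle in a symbol class does the same for symbols. So in each class we may direct the cycle meeting $R$ arbitrarily, and then direct the cycle meeting $R'$ so as to satisfy (i). By \eqref{e:PQ}, the $P_u$ occupy the same six classes as the $Q_u$. In those classes we next direct the cycle containing $P_u$ so as to satisfy (ii). All other cycles are directed arbitrarily.

It remains to remove the bad blocks. Reversing a free digon changes $s$ on its two dominoes and nowhere else. It thus changes the status, good or bad, of exactly two linked blocks, and it preserves (i) and (ii). By Lemma~\ref{l:parity}, we can pair up the bad blocks within each region. By Lemma~\ref{l:conn}, each pair is joined by a path of linked blocks. Reversing one free digon for each step of such a path changes the status of its two ends only. Once this has been done for every pair, all blocks are good.
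\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2p}]
Take the pair of MOLS given by Lemmas~\ref{l:good} and~\ref{l:orient}. Both $U$ and $U'$ use each marked colour once, so by (i) we may switch them. After this switch, $\beta_5$, $\beta_6$ and $\beta_7$ all lie in row $R$. By (ii), we may then switch $\{\alpha_5,\alpha_6,\alpha_7\}$ and $\{\beta_5,\beta_6,\beta_7\}$. Let $L$ be the first square of the resulting pair of MOLS. We keep the names $\alpha_u$ and $\beta_u$ for the corresponding entries of $L$, which now lie in $R$ and $R_0$ respectively.

Label the row $(x,\pm)$ by $-x$, the column $(y,i)$ by $y/2$ and the symbol $(z,j)$ by $z/2$, all in $\Z_p$. These labels sum to zero, so $\Delta$ sums to zero over every transversal by Lemma~\ref{l:Delta}. Before the switches, every entry had $\Delta=0$. An entry that has moved from a row $(x,\pm)$ to a row $(x',\pm)$ now has $\Delta=x-x'$. Consequently:
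\begin{itemize}
\item $\Delta=0$ outside the rows $R$, $R'$ and $R_0$;
\item $\Delta(\alpha_6)=1$;
\item $\Delta\in\{0,-3\}$ in row $R'$;
\item $\Delta=0$ in row $R_0$, except at $\beta_5$, $\beta_6$ and $\beta_7$.
\end{itemize}
A transversal through $\alpha_6$ that avoided every $\beta_u$ would have $\Delta$-sum $1$ or $-2$, which is impossible. By \eqref{e:PQ} and (ii), $\alpha_6$ shares its column with $\beta_5$ and its symbol with $\beta_7$. Hence every transversal through $e=\alpha_6$ contains $f=\beta_6$.
\end{proof}

This also completes the proof of Theorem~\ref{t:mono}.

\section{Latin squares in $k$ MOLS but no more}\label{s:general}

When the order has a suitable factorisation, the same two switches can be carried out for any number of squares. Fix $k\ge2$. We write a tuple of $k$ MOLS as $(\rho;t_0,t_1,\dots,t_k)$, where $\rho$ is the row, $t_0$ is the column and $t_s$ is the symbol in the $s$-th square.

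We use the following result of Barber, K\"uhn, Lo, Osthus and Taylor \cite{BKLOT}. For each $k$ there is a $c>0$ such that, for all sufficiently large $m$, any $k$ mutually orthogonal partial latin squares of order $m$ with the same filled cells can be completed to $k$ MOLS, provided that each row, column and symbol is used at most $cm$ times in each square.

Identify $\{0,1,\dots,k\}$ with $\Z_{k+1}$, and for $i\in\Z_{k+1}$ let
\[
A_i=(\rho_0;\,i,i,\dots,i),\qquad B_i=(\rho_1;\,i,i+1,\dots,i+k),
\]
where $\rho_0\ne\rho_1$. Any two of these $2k+2$ tuples agree in exactly one coordinate. So there is an $m_1=m_1(k)$ such that, for every $m\ge m_1$, some set of $k$ MOLS of order $m$ contains all of them.

\begin{lemma}\label{l:ring}
Let $\Gamma$ be a finite commutative ring in which $k\ne0$. Suppose that $\Gamma$ has elements $\lambda_0=0,\lambda_1=1,\lambda_2,\dots,\lambda_k$ whose pairwise differences are units. Then for every $m\ge m_1$ there is a latin square of order $m|\Gamma|$ that belongs to a set of $k$ MOLS but to no set of $k+1$ MOLS.
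\end{lemma}

\begin{proof}
Start with $k$ MOLS of order $m$ that contain the $A_i$ and $B_i$. For $0\le i\le k$, let $y_i$ be the image in $\Gamma$ of the integer $i$. Put $x_i=1$ for $i<k$ and $x_k=-k$. Then $y_{i+1}=y_i+x_i$, with subscripts taken in $\Z_{k+1}$. For $0\le s\le k$, define
\[
c_s(B_i)=y_{i+s}-y_i-\lambda_sx_i,
\]
and put $c_s(T)=0$ for every other tuple $T$. Note that $c_0$ and $c_1$ are identically zero.

Replace each tuple $T=(\rho;t_0,\dots,t_k)$ by the $|\Gamma|^2$ tuples $T(x,y)$, for $x,y\in\Gamma$, where $T(x,y)$ has row $(\rho,x)$ and has
\[
\big(t_s,\ y+\lambda_sx+c_s(T)\big)
\]
in position $s$. The values of any two coordinates determine $T$, and then determine $x$ and $y$. So we obtain $k$ MOLS of order $m|\Gamma|$.

Let $\alpha_i=A_i(0,y_i)$ and $\beta_i=B_i(x_i,y_i)$. In position $s$, the tuple $\alpha_i$ has the value $(i,y_i)$ and the tuple $\beta_i$ has the value $(i+s,y_{i+s})$. If $-k\ne1$ in $\Gamma$, switch the sets $\{B_k(1,y):y\in\Gamma\}$ and $\{B_k(-k,y):y\in\Gamma\}$. Now all the $\beta_i$ lie in row $(\rho_1,1)$, and all the $\alpha_i$ lie in row $(\rho_0,0)$. We may therefore switch $\{\alpha_0,\dots,\alpha_k\}$ and $\{\beta_0,\dots,\beta_k\}$. Let $L$ be the first of the resulting $k$ MOLS.

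Label the row $(\rho,x)$ by $-x$, the column $(t,y)$ by $-y$ and the symbol $(t,z)$ by $z$. The sum $\sigma$ of the elements of $\Gamma$ satisfies $\lambda_2\sigma=\sigma$, and $\lambda_2-1$ is a unit, so $\sigma=0$. By Lemma~\ref{l:Delta}, $\Delta$ sums to zero over every transversal of $L$.

Before the switches, every entry had $\Delta=0$. Afterwards $\Delta(\alpha_0)=-1$, and the only entries in row $(\rho_0,0)$ with $\Delta\ne0$ are the $\beta_i$. Apart from $(\rho_0,0)$ and the row of $\alpha_0$, the only row that can have changed is $(\rho_1,-k)$, and there $\Delta\in\{0,k+1\}$. A transversal through $\alpha_0$ that avoided every $\beta_i$ would thus have $\Delta$-sum $-1$ or $k$. Neither is zero in $\Gamma$.

Finally, $\alpha_0$ shares its column with $\beta_0$ and its symbol in $L$ with $\beta_k$. Hence every transversal through $\alpha_0$ meets $\{\beta_1,\dots,\beta_{k-1}\}$, and Lemma~\ref{l:crit} applies.
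\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
Let $m_0=m_1k^{k^3}$, and let $p$ be the largest prime factor of $n$. By hypothesis, $n/p\ge m_0$. If $p>k$, apply Lemma~\ref{l:ring} with $\Gamma=\Z_p$ and $\lambda_s=s$.

Suppose instead that $p\le k$. Since $n>k^{k^3}$, there is a prime $\ell\le k$ such that $\ell^{k^2}$ divides $n$, and we have $n/\ell^{k^2}\ge m_1$. Let $\Gamma=\Z_{\ell^k}[X]/(g)$, where $g$ is monic of degree $k$ and irreducible modulo $\ell$. This is a local ring of order $\ell^{k^2}$. Its characteristic and the order of its residue field are both $\ell^k>k$. So $k\ne0$ in $\Gamma$, and we can choose $\lambda_0,\dots,\lambda_k$ to have distinct residues. Lemma~\ref{l:ring} again applies.
\end{proof}

\section{Concluding remarks}

The existence problem for monogamous latin squares of order greater than six is now solved. For the new orders $2p$ the construction is the same for every prime $p\ge11$, and it requires no computer search.

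For $k\ge3$, Theorem~\ref{t:general} does not cover the primes or their small multiples. We conjecture that for every $k$ and every sufficiently large $n$ there is a latin square of order $n$ that lies in $k$ MOLS but not in $k+1$. The argument with $\Delta$ applies to any $k$. What is missing for the remaining orders is a way to build $k-1$ mutually orthogonal mates for a square that differs from a cyclic pattern in only three rows.

Finally, Lemma~\ref{l:crit} detects an obstruction at a single entry. Is there a monogamous latin square of every large order in which any two entries with different rows, columns and symbols lie in a common transversal?

\begin{thebibliography}{9}

\bibitem{BKLOT}
B.~Barber, D.~K\"uhn, A.~Lo, D.~Osthus and A.~Taylor, Clique decompositions of multipartite graphs and completion of Latin squares, \emph{J. Combin. Theory Ser. A} \textbf{151} (2017), 146--201.

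\bibitem{DWW}
P.~Danziger, I.~M.~Wanless and B.~S.~Webb, Monogamous latin squares, \emph{J. Combin. Theory Ser. A} \textbf{118} (2011), 796--807.

\bibitem{DRW}
D.~A.~Drake, G.~H.~J.~van Rees and W.~D.~Wallis, Maximal sets of mutually orthogonal Latin squares, \emph{Discrete Math.} \textbf{194} (1999), 87--94.

\bibitem{EW}
J.~Egan and I.~M.~Wanless, Enumeration of MOLS of small order, \emph{Math. Comp.} \textbf{85} (2016), 799--824.

\bibitem{Evans}
A.~B.~Evans, Latin squares without orthogonal mates, \emph{Des. Codes Cryptogr.} \textbf{40} (2006), 121--130.

\bibitem{GW}
A.~Ghafari and I.~M.~Wanless, Latin squares whose transversals share many entries, arXiv preprint, December 2024.

\bibitem{GW2}
A.~Ghafari and I.~M.~Wanless, Latin squares whose transversals intersect in unusual ways, arXiv:2607.17547, 2026.

\bibitem{Parker}
E.~T.~Parker, Computer investigation of orthogonal Latin squares of order ten, \emph{Proc. Sympos. Appl. Math.} \textbf{15} (1963), 73--81.

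\bibitem{WW}
I.~M.~Wanless and B.~S.~Webb, The existence of latin squares without orthogonal mates, \emph{Des. Codes Cryptogr.} \textbf{40} (2006), 131--135.

\end{thebibliography}

\end{document}
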